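\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\SF}{\mathcal{SF}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short proofs of the density theorems for squarefree translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering questions of Erd\H{o}s, van Doorn and Tao showed that a set $A$
has density zero if each translate $n+A$ contains only finitely many
squarefree numbers, and that nothing more can be said about its rate of
growth. They also found a set $A$ of the largest possible density $6/\pi^2$
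such that, for infinitely many $n$, all the sums $n+a$ with $a \in A$ and
$a<n$ are squarefree. We give short proofs of these theorems. The second
becomes a single first moment calculation with the weights $1/a$, which
shows more: any set that misses a residue class modulo the square of each
prime acquires this property once a subset with arbitrarily small sum of
reciprocals is deleted. The same calculation recovers their results on
rapidly growing sequences and on translates that are entirely squarefree.
\end{abstract}

\maketitle

\section{Introduction}

Among the problems that Erd\H{o}s collected in 1981 \cite[p.\,179]{ER81} is
a group concerning the squarefree numbers $\SF = \{1,2,3,5,6,7,10,\dots\}$.
This set has natural density
\begin{equation}\label{basel}
\prod_p \left(1-\frac{1}{p^2}\right) = \frac{6}{\pi^2};
\end{equation}
see \cite[Theorem 333]{HW}. Erd\H{o}s asked how dense a set $A$ can be if its
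translates $n+A$ are required to contain very few, or very many, elements
of $\SF$. We use the terminology of \cite{ER81} and \cite{vDT}.

\begin{definition}
A set $A \subseteq \N$
\begin{itemize}
\item has \emph{property $P$} if $(n+A) \cap \SF$ is finite for each
$n \in \N$;
\item has \emph{property $Q$} if $n + (A \cap [n-1]) \subseteq \SF$ for
infinitely many $n \in \N$;
\item has \emph{property $\overline{P}$} if $n+A \subseteq \SF$ for
infinitely many $n \in \N$;
\item has \emph{property $\overline{P}_\infty$} if $(n+A) \setminus \SF$ is
finite for infinitely many $n \in \N$;
\item is \emph{admissible} if, for each prime $p$, some residue class modulo
$p^2$ is disjoint from $A$.
\end{itemize}
\end{definition}

The density questions were settled by van Doorn and Tao \cite{vDT}. Their
principal results are Theorems \ref{thmP} and \ref{thmQ} below, which answer
\cite[Problem 1102]{EP}. The purpose of this note is to prove these more
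simply, along with the companion Theorems \ref{thmfast} and \ref{thmPbar}.
Beyond \eqref{basel} and the Chinese remainder theorem, our only input is
Chebyshev's bound $\prod_{p \leq y} p \leq 4^y$. We do not revisit the other
topics of \cite{vDT}, such as explicit growth constants, squarefree sums, or
the largest admissible subset of an interval.

\subsection{Property \texorpdfstring{$P$}{P}}

Erd\H{o}s expected property $P$ to force fairly rapid growth. In fact it
forces superlinear growth and no more.

\begin{theorem}[{\cite[Theorem 1]{vDT}}]\label{thmP}\
\begin{itemize}
\item[(i)] Every set with property $P$ has natural density zero.
\item[(ii)] If $f \colon \N \to \N$ tends to infinity, then some infinite
set $\{a_1<a_2<\dots\}$ with property $P$ satisfies $a_j \leq j f(j)$ for
every $j \in \N$.
\end{itemize}
\end{theorem}

Van Doorn and Tao prove (i) by the Maier matrix method, counting pairs
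$(a,h)$ with $a+h$ squarefree and sieving over three ranges of primes. In
Section \ref{P-sec} we simply round each $a$ up to the next term of one fixed
arithmetic progression, nearly all of whose terms are squarefree. The fact
behind both proofs, that long gaps in $\SF$ are rare, is classical and is
known in much sharper forms \cite{ER51, grimmett, jiang}; we do not use those
results. For (ii) we keep the congruences chosen in \cite{vDT}, and only
replace a recursion by a direct definition.

\subsection{Property \texorpdfstring{$Q$}{Q}}

Erd\H{o}s also asked what growth is forced by property $Q$. The answer is
that the obvious congruence obstructions are the only limit on the density.

\begin{theorem}[{\cite[Theorems 2 and 3]{vDT}}]\label{thmQ}\
\begin{itemize}
\item[(i)] No set with property $Q$ has upper density greater than
$6/\pi^2$.
\item[(ii)] Some subset of $\SF$ with property $Q$ has natural density
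$6/\pi^2$.
\end{itemize}
\end{theorem}

The substance lies in (ii). The proof in \cite[\S 4.1]{vDT} constructs shifts
$n_1<n_2<\dots$ inductively. Each new shift must work for all squarefree
numbers up to the previous one, and for most squarefree numbers at every
intermediate scale. This is arranged by cutting the range into intervals
$(R,(1+\eps)R]$, treating the primes below and above $\sqrt{R}$ separately,
and summing the failure probabilities over $R$. A further argument joins the
stages together.

We replace all of these requirements by one: the sum of $1/a$, over the
$a \leq n$ for which the shift $n$ fails, should be small. This controls
every scale at once, it can be achieved by taking one expectation, and it
is subadditive over different shifts. The outcome, proved in Section
\ref{Q-sec}, is stronger than Theorem \ref{thmQ}(ii) and appears to be new.

\begin{theorem}[Deletion theorem]\label{thmdel}
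Let $A$ be admissible and let $\eps>0$. Then there is a set $B \subseteq A$
with $\sum_{b \in B} 1/b \leq \eps$ such that $A \setminus B$ has
property $Q$.
\end{theorem}

One cannot always take $B$ empty, by \cite[Theorem 6]{vDT}. One can do so
when $A$ is sparse enough.

\begin{theorem}[{\cite[Theorem 4]{vDT}}]\label{thmfast}
For a suitable absolute constant $C$, every admissible set
$\{a_1<a_2<\dots\}$ satisfying $a_j \geq \exp(Cj/\log j)$ infinitely often
has property $Q$.
\end{theorem}

Our random shift, and the estimate \eqref{prob} for it, are essentially the
ones that van Doorn and Tao use to prove Theorem \ref{thmfast}
\cite[\S 4.2]{vDT}. Choosing at random and then deleting the failures is the
standard alteration method \cite[Chapter 3]{AS}. What we add is the
observation that, with the weights $1/a$, this estimate for sparse sets is
already strong enough to handle dense ones.

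\subsection{Properties \texorpdfstring{$\overline{P}$ and
$\overline{P}_\infty$}{P-bar and P-bar-infinity}}

For these two properties the density $6/\pi^2$ can be approached but not
reached.

\begin{theorem}[{\cite[Theorem 8]{vDT}}]\label{thmPbar}\
\begin{itemize}
\item[(i)] Every set with property $\overline{P}_\infty$, and so every set
with property $\overline{P}$, has upper density less than $6/\pi^2$.
\item[(ii)] For each $\eps>0$, some set with property $\overline{P}$ has
lower density at least $6/\pi^2-\eps$.
\end{itemize}
\end{theorem}

In \cite[\S 5]{vDT}, part (ii) has its own random construction, which relies
on four further estimates for sums over primes. We show in Section
\ref{Pbar-sec} that the shifts found for property $Q$ serve here unchanged.
The short arguments for Theorems \ref{thmQ}(i) and \ref{thmPbar}(i) are those
of \cite{vDT}, and are included for completeness.

\subsection{Notation}

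We write $\N=\{1,2,\dots\}$ and $[x] = \N \cap [1,x]$. The letter $p$ always
denotes a prime, and $p_n$ is the $n$th prime. The upper and lower densities
of $A$ are the limit superior and limit inferior of $|A \cap [x]|/x$ as
$x \to \infty$; when they are equal, their value is the natural density.
Constants implied by $\ll$ are absolute. Theorem and section numbers in
\cite{vDT} refer to its arXiv version.

\section{Basic estimates}

For an integer $k \geq 2$, put
$$ W_k \coloneqq \prod_{p \leq k} p^2, \qquad
\delta_k \coloneqq \sum_{p>k} \frac{1}{p^2}. $$
Chebyshev's bound $\prod_{p \leq y} p \leq 4^y$ for $y \geq 1$
\cite[Theorem 415]{HW} gives
\begin{equation}\label{cheb}
W_k \leq 16^k, \qquad \delta_k \ll \frac{1}{k \log k}.
\end{equation}
For the second estimate, note that Chebyshev's bound allows at most
$2y \log 4/\log y$ primes in $(y,2y]$, and sum over $y=k,2k,4k,\dots$.

The only sieving we need is the following familiar count.

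\begin{lemma}\label{count}
Let $b,M \in \N$, and suppose that $p^2 \nmid b$ for all $p \leq k$. Then
$b+mW_k$ is squarefree for all but at most $\delta_k M + \sqrt{b+MW_k}$
values of $m \in [M]$.
\end{lemma}

\begin{proof}
If $p^2$ divides $b+mW_k$ with $m \in [M]$, then $k<p\leq\sqrt{b+MW_k}$. Such
a prime is coprime to $W_k$, so it accounts for at most $M/p^2+1$ values
of $m$. Now sum over $p$.
\end{proof}

\section{Property \texorpdfstring{$P$}{P}}\label{P-sec}

\begin{proof}[Proof of Theorem \ref{thmP}]
(i) Let $A$ have property $P$, fix $k \geq 2$, and write $W=W_k$. Cut $\N$
into the blocks $((m-1)W,mW]$, and call the $m$th block \emph{bad} if $mW+1$
is not squarefree. By Lemma \ref{count} with $b=1$, the union of the bad
blocks has upper density at most $\delta_k$. If $a$ lies in any other block,
then one of $a+1,\dots,a+W$ is squarefree, and by property $P$ this happens
for only finitely many $a \in A$. So $A$ has upper density at most
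$\delta_k$, which tends to zero as $k \to \infty$.

(ii) Put $V_r \coloneqq (p_1 \cdots p_r)^2$, with $V_0=1$, and let $r(j)$ be
the largest $r$ for which $V_r \leq \min_{i \geq j} f(i)$. Then $r(j)$ is
non-decreasing and tends to infinity. By the Chinese remainder theorem there
is an integer $a_j$ with
$$ (j-1)V_{r(j)} < a_j \leq jV_{r(j)}
\qquad\text{and}\qquad p_n^2 \mid n+a_j \ \text{ for all } n \in [r(j)]. $$
The inequalities give $0<a_j<a_{j+1}$ and $a_j \leq jf(j)$. For each $n$, the
sum $n+a_j$ fails to be squarefree as soon as $r(j) \geq n$, which is
property $P$.
\end{proof}

\section{Property \texorpdfstring{$Q$}{Q}}

\subsection{The lower bound}\label{Q-sec}

Fix an admissible set $A$, and let
$$ E(n) \coloneqq \{a \in A : n+a \notin \SF\} $$
be the set on which the shift $n$ fails.

\begin{proposition}[A good shift]\label{key}
For every $k \geq 2$ there is an integer $n \geq W_k$ such that no element of
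$n+A$ is divisible by $p^2$ for any $p \leq k$, and
\begin{equation}\label{small}
\sum_{a \in E(n) \cap [n]} \frac{1}{a} \ll \frac{1}{\log k}.
\end{equation}
\end{proposition}

Let us first see how the theorems follow. Taking $k$ larger and larger, we
obtain shifts $n_1<n_2<\dots$ such that the sum in \eqref{small} is at most
$\eps 2^{-j}$ when $n=n_j$. Put
$$ B \coloneqq \bigcup_{j \geq 1} \big(E(n_j) \cap [n_j]\big). $$
Then $\sum_{b \in B} 1/b \leq \eps$, and $n_j+a$ is squarefree whenever
$a \in A \setminus B$ and $a \leq n_j$. This is Theorem \ref{thmdel}.

A set $B$ with a convergent sum of reciprocals has density zero, since
$$ \frac{|B \cap [x]|}{x} \leq \frac{y}{x} + \sum_{b \in B,\ b>y} \frac{1}{b} $$
for all $x,y \geq 1$. As $\SF$ is admissible, Theorem \ref{thmdel} with
$A=\SF$ and \eqref{basel} give Theorem \ref{thmQ}(ii).

\begin{proof}[Proof of Proposition \ref{key}]
By admissibility and the Chinese remainder theorem, there is an integer
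$0 \leq c<W_k$ with $p^2 \nmid c+a$ for all $a \in A$ and $p \leq k$. (For
$A=\SF$, take $c=0$.) Let $M \coloneqq 64^k$, and put $n \coloneqq c+mW_k$
with $m$ drawn uniformly from $[M]$. The divisibility condition then holds
automatically, and by \eqref{cheb} we have
$W_k \leq n \leq X \coloneqq 2^{10k+1}$.

For each $a \in A \cap [X]$, Lemma \ref{count} with $b=c+a$ gives
\begin{equation}\label{prob}
\mathbf{P}(n+a \notin \SF) \leq \delta_k + \frac{\sqrt{2X}}{M}
= \delta_k + 2^{1-k} \ll \frac{1}{k \log k}.
\end{equation}
Hence
$$ \mathbf{E} \sum_{a \in E(n) \cap [n]} \frac{1}{a}
\ll \frac{1}{k \log k} \sum_{a \leq X} \frac{1}{a} \ll \frac{1}{\log k}, $$
and some value of $n$ satisfies \eqref{small}.
\end{proof}

\begin{remark}
The harmonic sum up to $X$ has order $k$, so the trivial bound
$\delta_k \leq 1/k$ would just fail to suffice. The argument succeeds because
the sparseness of the primes supplies an extra factor of $\log k$ in
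\eqref{cheb}.
\end{remark}

\subsection{The upper bound}

Suppose that $A$ meets every residue class modulo $p^2$ for some $p$. Then so
does $A \cap [n-1]$ for all large $n$, and its translate by $n$ contains a
multiple of $p^2$. Thus a set with property $Q$ must be admissible. By the
Chinese remainder theorem, its upper density is at most
$\prod_{p \leq k}(1-p^{-2})$ for every $k$, and Theorem \ref{thmQ}(i) follows
from \eqref{basel}.

\subsection{Rapidly growing sequences}

For Theorem \ref{thmfast} we sum \eqref{prob} without weights. Let $j$ be
large with $a_j \geq \exp(Cj/\log j)$, and draw $n$ as in the proof of
Proposition \ref{key}, with $k \coloneqq \lfloor Cj/(8\log j) \rfloor$. Then
$X \leq e^{8k} \leq a_j$, so $A \cap [X]$ has at most $j$ elements. Since
$k \log k \sim Cj/8$ as $j \to \infty$, we obtain
$$ \mathbf{E}\,|E(n) \cap [n]| \ll \frac{j}{k \log k} \ll \frac{1}{C}. $$
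If $C$ is large enough, then $E(n) \cap [n]$ is empty for some $n \geq W_k$.
As $j$, and with it $k$, can be taken arbitrarily large, $A$ has
property $Q$.

\section{Property \texorpdfstring{$\overline{P}$}{P-bar}}\label{Pbar-sec}

\begin{proof}[Proof of Theorem \ref{thmPbar}]
(i) After discarding finitely many elements of $A$, we may assume that
$n+A$ and $n'+A$ lie in $\SF$ for some $n<n'$. Then $A$ misses the classes
$-n$ and $-n'$ modulo every $p^2$. These classes are distinct modulo $q^2$
for a prime $q>n'$, so the Chinese remainder theorem and \eqref{basel} bound
the upper density of $A$ by $\frac{q^2-2}{q^2-1} \cdot \frac{6}{\pi^2}$.

(ii) Take $A=\SF$, and let $n$ be given by Proposition \ref{key}. We claim
that
$$ |E(n) \cap [x]| \ll \frac{x}{\log k} \qquad \text{for all } x \geq 1. $$
For $x \leq n$ this follows from \eqref{small}, as each $a \leq x$ has
$1 \leq x/a$. For $x>n$ and $a \in E(n) \cap [x]$, the number $n+a$ is at most
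$2x$ and is divisible by $p^2$ for some $p>k$. There are at most $2x\delta_k$
such numbers, and the claim follows.

We can therefore choose $n_1<n_2<\dots$ with
$|E(n_j) \cap [x]| \leq \eps 2^{-j}x$ for all $j$ and $x$. The set
$\SF \setminus \bigcup_j E(n_j)$ is carried into $\SF$ by every shift $n_j$,
and its lower density is at least $6/\pi^2-\eps$.
\end{proof}

\end{document}
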